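\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle_{N,\delta}}

\begin{document}
\title[The variance in APs to small moduli]{Lower bounds for the variance of smooth numbers, divisor functions and almost primes in arithmetic progressions to small moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
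\keywords{Variance in arithmetic progressions; smooth numbers; divisor functions; almost primes; resonance method.}
\subjclass[2020]{Primary: 11N64. Secondary: 11N25, 11N37, 11L40.}

\begin{abstract}
The method of Harper and Soundararajan bounds from below the variance of a sequence of length $N$ in arithmetic progressions, summed over the moduli up to some $Q>N^{1/2}$. We prove unconditional lower bounds for every single modulus $N^{\delta}\le q\le N$, with $\delta>0$ arbitrarily small, on average over the lengths in $[N^{1-\delta},N]$.

For the $y$-smooth numbers, with $y\ge(\log N)^{1+\delta}$ and $u=\log N/\log y$ large in terms of $\delta$, we obtain the expected order up to a factor $e^{-O(u)}$. For $d_\alpha(n)$ and $\alpha^{\omega(n)}$ we obtain essentially the expected power of $\log N$, unless $\alpha$ is near one of boundedly many points. We also treat the integers with $k$ prime factors, and show that no unimodular completely multiplicative function beats square-root cancellation by a power of $N$ on the $N^{o(1)}$-smooth numbers.
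\end{abstract}
\maketitle

\section{Introduction}
Given an arithmetic function $f$, a real number $x\ge1$ and positive integers $h\mid q$, put
$$v_h(x,q;f):=\sum_{\substack{a\bmod q\\ (a,q)=h}}\bigg|\sum_{\substack{n\le x\\ n\equiv a\bmod q}}f(n)-\frac1{\varphi(q/h)}\sum_{\substack{n\le x\\ (n,q)=h}}f(n)\bigg|^2 .$$
We study the variance of $f$ in the reduced classes to one modulus, and its total variance:
$$v(x,q;f):=v_1(x,q;f),\qquad V(x,Q;f):=\sum_{q\le Q}\sum_{h\mid q}v_h(x,q;f).$$
If $f$ fluctuates randomly, $v(x,q;f)$ should be comparable with $\sum_{n\le x,\,(n,q)=1}|f(n)|^2$.

Building on work of Liu, Perelli and Hooley, Harper and Soundararajan \cite{HS} proved that
\begin{equation}\label{HS}
V(N,Q;f)\gg Q\sum_{n\le N}|f(n)|^2\qquad(N^{1/2+\delta}\le Q\le N)
\end{equation}
for the von Mangoldt function and for the divisor functions $d_k$, $k\ge2$. Mastrostefano \cite{M1} extended \eqref{HS} to a large class of multiplicative functions, including $d_\alpha$ for complex $\alpha\notin\{1\}\cup-\mathbb N$. In \cite{M2} he found the corresponding bounds for functions close to $1$, namely $\alpha^{\omega(n)}$ with $\alpha\to1$ and the indicator $\one_y$ of the $y$-smooth numbers with $y\ge\sqrt N$. Harper \cite{H2} later gave an asymptotic formula for smooth numbers in a wide range of $y$, provided that $Q\ge N^{0.51}$ and that $Q$ is not much smaller than $\Psi(N,y):=\sum_{n\le N}\one_y(n)$.

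All these results need $Q>\sqrt N$. They rest either on the Farey fractions of order $Q$ being dense at scale $1/N$, or on the complementary divisor being smaller than the modulus. For general sequences the restriction is real, since $V(N,Q;f)=0$ amounts to at most $Q^2$ linear equations in $N$ unknowns. For divisor functions, on the other hand, the conjectures in \cite{KRRR,RoS,GR} predict the random order of magnitude far below $\sqrt N$, even for one modulus. The functional equation gives access to a smoothed variance of $d_k$ when $q^{k-1}<x<q^k$ (see \cite{Ng}), but no such tool exists for non-integral $\alpha$, smooth numbers or almost primes.

In this paper we use multiplicativity in a different way, and reach arbitrarily small powers of $N$ with no sum over the modulus. In exchange we average over the length, writing
$$\av{F(x)}:=\frac1{\delta\log N}\int_{N^{1-\delta}}^{N}F(x)\,\frac{dx}x .$$
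Our first theorem concerns smooth numbers. As usual, $u:=\log N/\log y$.

\begin{thm}\label{thmsmooth}
Let $0<\delta<1/2$. There is $C=C(\delta)$ such that, whenever $N\ge C$, $(\log N)^{1+\delta}\le y\le N^{1/C}$ and $N^\delta\le q\le N$, we have
$$\av{\frac{v(x,q;\one_y)}{\Psi(x,y)}}\ge e^{-Cu}\,\frac{\varphi(q)}q .$$
\end{thm}

For bounded $u$ this is the expected order of magnitude. In the whole range of $y$, the factor $e^{-Cu}$ is $\Psi(N,y)^{-o(1)}$.

The proof applies to any unimodular multiplicative weight. Let $\mathcal C(q)$ be the class of multiplicative functions $f$ which vanish on the integers not coprime to $q$ and satisfy, for every prime $p\nmid q$,
\begin{equation}\label{class}
|f(p)|=1,\qquad \sum_{j\ge0}f(p^j)X^j=\exp\Big(\sum_{j\ge1}\frac{c(p^j)}jX^j\Big)\quad\text{with }|c(p^j)|\le1 .
\end{equation}
The class $\mathcal C(1)$ contains the M\"obius function and all unimodular completely multiplicative functions, and $\mathcal C(q)$ contains the Dirichlet characters modulo $q$.

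\begin{thm}\label{thmuniversal}
Let $0<\eps<1$. There is $C=C(\eps)$ such that, whenever $N\ge C$, $2\le y\le N^{1/C}$, $q\le N$ and $f\in\mathcal C(q)$, we have
$$\max_{x\le N}\Big|\sum_{n\le x}f(n)\one_y(n)\Big|^2\ge \Psi(N,y)N^{-\eps}.$$
If $q\ge3$, the same lower bound holds for $\max_{x\le N}v(x,q;\one_y)$.
\end{thm}

\begin{rmk}
The first bound is optimal up to $N^\eps$. Indeed, for a Steinhaus random multiplicative function the maximum has mean $\ll\Psi(N,y)(\log N)^2$, by the Rademacher--Menshov inequality. Some smoothness is necessary, as a fixed non-principal character shows when $y=N$.
\end{rmk}

We turn to the functions studied in \cite{M1,M2}. From now on $f_\alpha(n)$ denotes either of the two families $d_\alpha(n)$ and $\alpha^{\omega(n)}$. For fixed $\alpha\neq0$ one has $\sum_{n\le x}|f_\alpha(n)|^2\asymp x(\log x)^{|\alpha|^2-1}$. Some values of $\alpha$ have to be excluded, since $v(x,q;f_1)\ll q$. We show that boundedly many exclusions suffice.

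\begin{thm}\label{thmdivisor}
Let $0<\delta<1/2$ and $B\ge1$. There is $K=K(\delta,B)$ with the following property. If $N$ is large in terms of $\delta$ and $B$, and $N^\delta\le q\le N$, then there is a monic polynomial $\Pi$ of degree $K$, depending on $N$ and $q$, such that
$$\av{\frac{v(x,q;f_\alpha)}x}\ge|\Pi(\alpha)|^2(\log N)^{|\alpha|^2-1-\delta}\qquad\text{for all }\alpha\in\mathbb C,\ |\alpha|\le B.$$
\end{thm}

The bound is uniform in $\alpha$, which may for instance tend to $1$ with $N$. If we only ask for the right power of $N$, the exceptional set can be fixed once and for all.

\begin{cor}\label{cordim}
There is a set $\mathcal E\subset\mathbb C$ of Hausdorff dimension zero such that, if $\alpha\notin\mathcal E$, $\eps>0$ and $N$ is large in terms of $\alpha$ and $\eps$, then
$$\frac1N\int_1^NV(x,Q;f_\alpha)\,dx\ge QN^{1-\eps}\qquad(N^\eps\le Q\le N).$$
\end{cor}

Our last result is an analogue for almost primes of the theorem of \cite{HS} on primes. Let $\one_{\omega=k}$ be the indicator of the integers with exactly $k$ distinct prime factors. Up to $x$ there are $\asymp_k x(\log\log x)^{k-1}/\log x$ of them.

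\begin{thm}\label{thmalmost}
Let $0<\delta<1/2$. There is $C=C(\delta)$ such that the following hold.
\begin{enumerate}[a)]
\item If $N\ge C$ and $N^\delta\le q\le N$, then for some $1\le k\le C$ we have
$$\av{\frac{v(x,q;\one_{\omega=k})}x}\ge\frac1{(\log N)(\log\log N)^C}.$$
\item For every $k\ge C$, all $N$ large in terms of $\delta$ and $k$, and all $N^\delta\le Q\le N$, we have
$$\av{\frac{V(x,Q;\one_{\omega=k})}x}\ge\frac Q{(\log N)(\log\log N)^C}.$$
\end{enumerate}
\end{thm}

\begin{rmk}
Unlike \eqref{HS}, our bounds are not proved for each individual length $x$. Also, we cannot locate the zeros of $\Pi$ or prescribe $k$ in Theorem \ref{thmalmost} a). In particular, we claim nothing for the unrestricted M\"obius function or for the primes.
\end{rmk}

We reduce all these statements to lower bounds for the mean square of Dirichlet polynomials whose length is an arbitrary power of $q$. We make no attempt to evaluate such a mean square. Instead we find a set of characters on which the polynomial can be evaluated pointwise, and which already contributes enough.

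\section{Preliminary notions and results}
The letter $p$ always denotes a prime. We fix $0<\delta<1/2$, allow implied constants to depend on it, and take $N$ large. We set
$$\LL:=\log N,\quad\theta:=1-\frac\delta2,\quad\sigma_0:=\frac\delta{10},\quad\gamma:=1-\frac{\sigma_0}2,\quad\gamma_1:=1-\frac{\sigma_0}3,\quad\gamma_2:=1-\frac{\sigma_0}4 .$$

\subsection{From the variance to Dirichlet polynomials}
Let $S(x;g):=\sum_{n\le x}g(n)$. By orthogonality,
\begin{equation}\label{orth}
v(x,q;f)=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}|S(x;f\chi)|^2 .
\end{equation}
Fix a smooth function $W$, compactly supported in $(1-\delta,1)$, with $W(\theta)=1$ and
\begin{equation}\label{decay}
\widetilde W(w):=\int W(a)e^{aw}\,da\ll\exp\big(|\Re w|-|\Im w|^{\gamma_2}\big).
\end{equation}
A bump function in a Gevrey class of order between $1$ and $1/\gamma_2$ has this property, by repeated integration by parts. Define
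$$D(s;g):=\sum_n\frac{g(n)}{n^s}W\Big(\frac{\log n}\LL\Big).$$
If the Dirichlet series $F$ of $g$ converges absolutely at $s+c/\LL$, Fourier inversion gives
\begin{equation}\label{mellin}
D(s;g)=\frac1{2\pi i}\int_{(c)}F\Big(s+\frac w\LL\Big)\widetilde W(w)\,dw .
\end{equation}

\begin{lem}\label{lemplancherel}
For $0\le\sigma\le1$, $T\ge1$ and any $g$, we have
$$\int_0^T|D(\sigma+it;g)|^2dt\ll T^2\int_{N^{1-\delta}}^N\frac{|S(x;g)|^2}{x^{2\sigma}}\frac{dx}x .$$
\end{lem}
\begin{proof}
By partial summation,
$$D(s;g)=\int_1^\infty\frac{S(x;g)}{x^s}\Big(sW\Big(\frac{\log x}\LL\Big)-\frac1\LL W'\Big(\frac{\log x}\LL\Big)\Big)\frac{dx}x .$$
Apply Plancherel's theorem to each of the two terms.
\end{proof}

\subsection{Three facts from analysis}
The first says that \eqref{mellin} is large when $F$ behaves locally like $e^{-\theta w}$.

\begin{lem}\label{lempeak}
There is $\eps_0=\eps_0(\delta)\in(0,1)$ with the following property. Let $w(r)=a(r)+ir$, where $a$ is $1$-Lipschitz, $0\le a(r)\le|r|^{1/2}$, and $a(r)=0$ for $|r|\le1/\eps_0$. Let $H$ and $Z$ be continuous functions with
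$$\Re H(r)\le0,\quad|Z(r)|\le\eps_0(1+|r|)^{\gamma_1}\quad(r\in\mathbb R),\qquad|H(r)+i\theta r|\le\eps_0\quad(|r|\le1/\eps_0).$$
Then
$$\bigg|\frac1{2\pi i}\int_{-\infty}^\infty e^{H(r)+Z(r)}\widetilde W(w(r))\,dw(r)\bigg|\ge\frac12 .$$
\end{lem}
\begin{proof}
By \eqref{decay}, the integrand is $\ll\exp((1+|r|)^{\gamma_1}+|r|^{1/2}-|r|^{\gamma_2})$. By dominated convergence, along any sequence of admissible data with $\eps_0\to0$ the expression tends to $\frac1{2\pi}\int e^{-i\theta r}\widetilde W(ir)\,dr=W(\theta)=1$.
\end{proof}

The second is Kolmogorov's chaining argument.

\begin{lem}\label{lemchain}
Let $Z$ be a random continuous function on $\mathbb R$ with $Z(0)=0$ and $\|Z(r)-Z(r')\|_2\le\eps|r-r'|^\gamma$ for all $r,r'$. Then
$\big\|\sup_r|Z(r)|(1+|r|)^{-\gamma_1}\big\|_2\ll\eps$.
\end{lem}
\begin{proof}
For $T\ge1$, dyadic approximation gives
$$\sup_{0\le r\le T}|Z(r)|\le\sum_{n\ge0}\max_{0\le m<2^n}\big|Z((m+1)T2^{-n})-Z(mT2^{-n})\big|.$$
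The right-hand side has norm at most $\sum_n2^{n/2}\eps(T2^{-n})^\gamma\ll\eps T^\gamma$, since $\gamma>1/2$. The same holds on $[-T,0]$. Multiply by $T^{-\gamma_1}$ and sum over $T=1,2,4,\dots$
\end{proof}

The third will let us pass from one value of $\alpha$ to the others.

\begin{lem}\label{lementire}
Let $k,A\ge1$, and let $g$ be entire, with $|g(\alpha)|\le A$ for $|\alpha|\le4k$ and $|g(k)|\ge1/A$. There is a monic polynomial $\Pi$ of degree $O_A(1)$, with all its zeros in $|\alpha|\le3k$, such that $|g(\alpha)|\gg_{k,A}|\Pi(\alpha)|$ for $|\alpha|\le k$.
\end{lem}
\begin{proof}
Let $\Pi$, of degree $n$, have the same zeros as $g$ in $|\alpha|\le3k$. The Blaschke factor of the disc $|\alpha|\le4k$ attached to any of them has modulus at most $16/19$ at $k$. Hence $1/A\le A(16/19)^n$, which bounds $n$. On $|\alpha|\le3k$ the function $g/\Pi$ does not vanish and, by the maximum principle on $|\alpha|\le 4k$, has modulus at most $A$. Its modulus at $k$ is at least $A^{-1}(4k)^{-n}$. Now apply Harnack's inequality to $\log(A/|g/\Pi|)$.
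\end{proof}

\section{The mean square of some long Dirichlet polynomials}
By a \emph{family of modulus $q$} we mean a probability space of completely multiplicative functions $\chi$ with $|\chi(p)|=1$ for $p\nmid q$ and $\chi(p)=0$ for $p\mid q$. It is \emph{orthogonal up to $Y$} if, for all complex $a_n$,
\begin{equation}\label{family}
\frac12\sum_{\substack{n\le Y\\ (n,q)=1}}|a_n|^2\le\E\Big|\sum_{n\le Y}a_n\chi(n)\Big|^2\le2\sum_{\substack{n\le Y\\ (n,q)=1}}|a_n|^2 .
\end{equation}
We use three families, each with the uniform measure.
\begin{enumerate}[(F1)]
\item The non-principal characters modulo $q$.
\item The primitive characters modulo $q$, where $q\not\equiv2\bmod4$.
\item The functions $\one_{(n,q)=1}n^{-i\tau}$ with $0\le\tau\le T$.
\end{enumerate}
For large $q$, the first two are orthogonal up to $q^{4/5}$. For (F1) this holds because the principal character contributes at most $Y\sum|a_n|^2$ to the sum over all characters. The family (F2) has $\gg q/(\log\log q)^2$ elements, and $\sum_\chi\chi(m)\overline\chi(n)=\sum_{d\mid(q,m-n)}\varphi(d)\mu(q/d)$ for $(mn,q)=1$, so the terms $m\ne n$ contribute $O(Yd_2(q)\sum|a_n|^2)$. For large $T$, the family (F3) is orthogonal up to $T^{4/5}$, by the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK}.

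For smooth numbers we will prove the following.

\begin{prop}\label{propsmooth}
There is $C=C(\delta)$ with the following property. Let $N\ge C$, $q\le N$ and $\LL^{1+\delta}\le y\le N^{1/C}$. Then there is $\sigma\in[\sigma_0,1/2]$ such that
\begin{equation}\label{psibound}
\Psi(x,y)\le e^{Cu}x^{2\sigma}\qquad(N^{1-\delta}\le x\le N)
\end{equation}
and such that, for every $f\in\mathcal C(q)$ and every family of modulus $q$ orthogonal up to $N^{\delta/2}$,
\begin{equation}\label{smoothmain}
\E|D(\sigma;f\one_y\chi)|^2\ge e^{-Cu}\frac{\varphi(q)}q\LL .
\end{equation}
\end{prop}

For the other functions the statement is as follows.

\begin{prop}\label{propdivisor}
Let $B\ge1$. There are positive constants $C$ and $U$, depending on $\delta$ and $B$, such that the following hold for $N\ge C$ and $N^\delta\le q\le N$. Put
$$I(f):=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\int_0^1\Big|D\Big(\frac12+\frac U\LL+it;f\chi\Big)\Big|^2dt .$$
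\begin{enumerate}[a)]
\item For each $|\beta|\le B$ there is a monic polynomial $\Pi_\beta$, whose degree and zeros are bounded by $C$, such that
$$I(f_\alpha)\ge|\Pi_\beta(\alpha)|^2\LL^{|\beta|^2-C|\alpha-\beta|}(\log\LL)^{-C}\qquad(|\alpha|\le B).$$
\item We have $I(\one_{\omega=j})\ge(\log\LL)^{-C}$ for some $1\le j\le C$.
\end{enumerate}
\end{prop}

The two proofs follow the same plan. We weight the family by $|R(\chi)|^2$, where $R$ is a short Dirichlet polynomial chosen to bias the values $\chi(p)$. For a typical character under this weight, the Euler product $F$ has a peak at which $-F'/F$ is close to $\theta\log N$. Then Lemma \ref{lempeak} shows that the long polynomial $D$ is as large as $F$ itself. Only moments of short polynomials are ever needed.

A short $R$ can only produce a weak bias, which has to be amplified. For smooth numbers we do this by moving to the left of the critical line, which is possible because the Euler product is finite. For $f_\alpha$ we stay on the right of that line and take $\alpha$ large. We then return to the other values of $\alpha$ by Lemma \ref{lementire}.

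The weight comes from Soundararajan's resonance method \cite{So}, which Hough \cite{Ho} applied to large character sums. Its construction from truncated exponentials follows Harper \cite{H1} and Radziwi\l\l\ and Soundararajan \cite{RaS}. The evaluation at a peak is in the spirit of Wiman--Valiron theory and of the saddle-point method of \cite{HT}. Section \ref{secL} is a weighted version of Selberg's mollifier argument \cite{Se} for zeros near the critical line.

\section{A resonator}
Let $\X$ be the random completely multiplicative function whose values at the primes $p\nmid q$ are independent and uniform on the unit circle, with $\X(p)=0$ for $p\mid q$. In this section and in Section \ref{secL}, $\|\cdot\|_2$ and $\|\cdot\|_4$ are norms with respect to $\X$. Thus \eqref{family} says that a Dirichlet polynomial of length at most $Y$ has, within a factor $2$, the same mean square for $\chi$ as for $\X$.

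For $|b|\le1$ and $\xi$ uniform on the unit circle, we have
$$\E\,\xi^j|e^{b\xi}|^2=\overline b^{\,j}\sum_{n\ge0}\frac{|b|^{2n}}{n!\,(n+j)!}\qquad(j\ge0).$$
Hence $1+|b|^2\le\E|e^{b\xi}|^2\le3$, and the quantities $m_j(b):=\E\,\xi^j|e^{b\xi}|^2/\E|e^{b\xi}|^2$ satisfy
\begin{equation}\label{mj}
|m_j(b)|\le|b|\quad(j\ge1),\qquad m_1(b)=\kappa(|b|)\overline b,
\end{equation}
where $\kappa$ is continuous and $1/3\le\kappa\le1$.

\begin{lem}\label{lemres}
There is an absolute constant $C_0\ge1$ with the following property. Take a family of modulus $q$, orthogonal up to $Y$. Let $z\ge2$ and $\PP:=\{p\le z:p\nmid q\}$. Let $|b_p|\le1$, with $b_p=0$ for $p\notin\PP$, and put
$$P(\chi):=\sum_pb_p\chi(p),\qquad Y_0:=\exp\Big(C_0\Big(\log z+\sum_p|b_p|^2\log p\Big)\Big).$$
Suppose that $Y_0z\le Y$. Then there is a Dirichlet polynomial $R(\chi)$ of length at most $Y_0$ satisfying the statements below, with absolute implied constants. Here $\nu$ is the probability measure on the family with density $|R|^2/\E|R|^2$, and $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$.
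\begin{enumerate}[(i)]
\item $\E|R(\chi)|^2\gg\prod_p(1+|b_p|^2)$.
\item If $j\ge 1$ and $Y_0z^j\le Y$, then for all complex $c_p$
$$\Big\|\sum_{p\in\PP}c_p\big(\chi(p)^j-m_j(b_p)\big)\Big\|_\nu^2\ll\sum_{p\in\PP}|c_p|^2.$$
\item $|R(\chi)|\le2|e^{P(\chi)}|$ with $\nu$-probability at least $9/10$.
\item Let $x\ge z$ and $\zeta_\X(s):=\prod_{p\le x}(1-\X(p)p^{-s})^{-1}$. For $\Re s,\Re s'\ge1/2$,
$$\Big\|R(\X)\frac{\zeta_\X(s)}{\zeta_\X(s')}\Big\|_2\ll\|R(\X)\|_2\exp\Big(O\Big(\sum_{p\le x}|p^{-s}-p^{-s'}|\big(|b_p|+p^{-1/2}\big)\Big)\Big).$$
\end{enumerate}
\end{lem}
\begin{proof}
For $i\ge1$ let $\PP_i:=\PP\cap(z^{2^{-i}},z^{2^{1-i}}]$. Let $P_i$ be the part of $P$ supported on $\PP_i$, and let $\mathsf b_i:=(\sum_{p\in\PP_i}|b_p|^2)^{1/2}$. For a large absolute constant $C_1\ge250$, set
$$\ell_i:=\lceil C_1(\mathsf b_i^2+i^2)\rceil,\qquad R_i:=\sum_{0\le n\le\ell_i}\frac{P_i^n}{n!},\qquad R:=\prod_iR_i .$$
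The logarithm of the length of $R$ is at most $\sum_i\ell_i2^{1-i}\log z$. Since $2^{1-i}\log z\le2\log p$ on $\PP_i$, this is at most $\log Y_0$ for a suitable $C_0$.

We have $\E|P_i(\X)|^{2m}\le m!\,\mathsf b_i^{2m}$. For $n>\ell_i$ it follows that $\|P_i^n\|_4/n!\le(2e^2\mathsf b_i^2/n)^{n/2}\le4^{-n}$. Hence $\|R_i-e^{P_i}\|_4\le2^{-\ell_i}$, and by H\"older's inequality every random variable $G$ satisfies
\begin{equation}\label{compare}
\big|\,\|R_iG\|_2-\|e^{P_i}G\|_2\,\big|\le2^{-\ell_i}\|G\|_4 .
\end{equation}
As $\|e^{P_i}\|_2\ge1$, the choice $G=1$ gives $\|R_i\|_2/\|e^{P_i}\|_2\in[1-2^{-\ell_i},1+2^{-\ell_i}]$. By independence, $\|R(\X)\|_2\asymp\|e^{P(\X)}\|_2$. Together with \eqref{family}, this proves (i).

For (ii), let $G_i:=\sum_{p\in\PP_i}c_p(\X(p)^j-m_j(b_p))$ and $\mathsf c_i:=(\sum_{p\in\PP_i}|c_p|^2)^{1/2}$. Under the weight $|e^{P_i}|^2$ the summands of $G_i$ are independent and centred, so
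$$\E|e^{P_i}|^2G_i=0,\qquad\|e^{P_i}G_i\|_2\le\mathsf c_i\|e^{P_i}\|_2 .$$
By \eqref{mj} we also have $2^{-\ell_i}\|G_i\|_4\le2^{-\ell_i}(2+\mathsf b_i)\mathsf c_i\le2^{-i}\mathsf c_i$. Thus \eqref{compare} gives $\|R_iG_i\|_2\ll\mathsf c_i\|R_i\|_2$. Moreover,
$$\big|\E|R_i|^2G_i\big|\le\|R_i-e^{P_i}\|_4\big(\|R_i\|_2+\|e^{P_i}\|_2\big)\|G_i\|_4\ll2^{-i}\mathsf c_i\|R_i\|_2^2 .$$
The blocks remain independent under the weight $|R(\X)|^2$. Therefore
$$\frac{\|R\sum_iG_i\|_2^2}{\|R\|_2^2}\ll\sum_i\mathsf c_i^2+\Big(\sum_i2^{-i}\mathsf c_i\Big)^2\ll\sum_{p\in\PP}|c_p|^2,$$
with constants independent of $C_1$. The Dirichlet polynomial $R\sum_iG_i$ has length at most $Y_0z^j$, so (ii) follows from \eqref{family}.

Next, $|\sum_{p\in\PP_i}b_pm_1(b_p)|\le\mathsf b_i^2\le\ell_i/250$. By (ii) and Chebyshev's inequality,
$$\nu(|P_i|>\ell_i/20)\ll\mathsf b_i^2/\ell_i^2\le(C_1i)^{-2}.$$
If $C_1$ is large, then with probability at least $9/10$ we have $|P_i|\le\ell_i/20$ for every $i$. In that case $|R_ie^{-P_i}-1|\le e^{\ell_i/20}\sum_{n>\ell_i}(e/20)^n\le2^{-\ell_i}$, which gives (iii).

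Finally, put $d_p:=p^{-s}-p^{-s'}$. The Euler factor $E_p$ of $\zeta_\X(s)/\zeta_\X(s')$ satisfies
$$|E_p|^2=1+2\Re(d_p\X(p))+O(|d_p|p^{-1/2}).$$
So $\E|E_p|^4=1+O(1/p)$, and under the weight $|e^{b_p\X(p)}|^2$ the mean of $|E_p|^2$ is $1+O(|d_p|(|b_p|+p^{-1/2}))$. Apply \eqref{compare} with $G=\prod_{p\in\PP_i}E_p$, for which $\|G\|_4\ll1$. Multiplying over the blocks and over the primes $z<p\le x$ gives (iv).
\end{proof}

\section{Proof of Proposition \ref{propsmooth}}
We may assume that $u$ and $N$ are large in terms of $\delta$. Let $\PP:=\{p\le y:p\nmid q\}$ and $\lambda:=\delta/(100C_0)$.

\subsection{The choice of $\sigma$}
For $\sigma\in[\sigma_0,1/2]$ put
$$a_p:=\lambda p^{-\sigma}+(1-\lambda)p^{-1/2},\qquad\text{so that}\qquad\max\{\lambda p^{-\sigma},p^{-1/2}\}\le a_p\le p^{-\sigma}.$$
We choose $\sigma$ to satisfy
\begin{equation}\label{saddle}
\sum_{p\in\PP}m_1(a_p)p^{-\sigma}\log p=\theta\LL .
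\end{equation}
This is possible by continuity. At $\sigma=1/2$ the sum is at most $\log y+O(1)$. At $\sigma=\sigma_0$ it is $\gg y^{-2\sigma_0}(\sum_{p\le y}\log p-\log q)\gg y^{1-\delta/5}\ge\LL^{1+\delta/2}$. From \eqref{saddle}, \eqref{mj} and $\log q\le\LL$ we get
\begin{equation}\label{sum1}
\sum_{p\in\PP}p^{-2\sigma}\log p\le\frac{3\LL}\lambda,\qquad\sum_{p\le y}p^{-2\sigma}\log p\ll\LL .
\end{equation}

The function $h(x):=(x^{1-2\sigma}-1)/\log x$ is non-decreasing, and $p^{-2\sigma}-p^{-1}=h(p)(\log p)/p$. By Mertens' theorem and \eqref{sum1},
$$\sum_{p\le\sqrt y}h(p)\frac{\log p}p\ll h(\sqrt y)\log y\ll\sum_{\sqrt y<p\le y}h(p)\frac{\log p}p\le\sum_{\sqrt y<p\le y}p^{-2\sigma}\ll u .$$
Since $p^{-3\sigma}\le(p^{-2\sigma}-p^{-1})+p^{-1-\sigma_0}$, we conclude that
\begin{equation}\label{sum2}
\sum_{p\le y}(p^{-2\sigma}-p^{-1})\ll u,\qquad\sum_{p\le y}p^{-3\sigma}\ll u,\qquad y^{1-2\sigma}\ll u^2 .
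\end{equation}
Splitting at $p=\LL$ and using \eqref{sum1} for the larger primes, we also have
\begin{equation}\label{sum3}
\sum_{p\le y}p^{-3\sigma}\log p\ll\LL^{1-\sigma_0}.
\end{equation}

To prove \eqref{psibound}, start from the identity
$$\Psi(x,y)\log x=\sum_{m\le x}\one_y(m)\Big(\log\frac xm+\sum_{p^j\le x/m,\ p\le y}\log p\Big).$$
With $X=x/m$, the bracket is $\ll\min\{X,\pi(y)\log X\}\ll y^{1-2\sigma}X^{2\sigma}$. By \eqref{sum2},
$$\Psi(x,y)\log x\ll y^{1-2\sigma}x^{2\sigma}\prod_{p\le y}(1-p^{-2\sigma})^{-1}\le e^{O(u)}x^{2\sigma}\log y,$$
as required.

\subsection{The evaluation of the Dirichlet polynomial}
Apply Lemma \ref{lemres} with $z=y$ and $b_p=a_pf(p)$ for $p\in\PP$. By \eqref{sum1}, $\sum|b_p|^2\log p\le6\lambda\LL+O(\log y)$, so $Y_0\le N^{\delta/4}$. As $u$ is large, part (ii) is available for all $j\le J:=\lceil2/\sigma_0\rceil$.

The Dirichlet series $F(s)$ of $f\one_y\chi$ converges absolutely for $\Re s>0$. Since $f(p)m_1(b_p)=m_1(a_p)$, \eqref{class} gives $F(s)=\exp(A(s)+E(s))$, where
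\begin{gather*}
A(s):=\sum_{p\in\PP}\frac{m_1(a_p)}{p^s},\qquad E(s):=\sum_{p\in\PP}\frac{f(p)(\chi(p)-m_1(b_p))}{p^s}+E_2(s),\\
E_2(s):=\sum_{p\in\PP}\sum_{j\ge2}\frac{c(p^j)\chi(p)^j}{jp^{js}} .
\end{gather*}
Put $H(r):=A(\sigma+ir/\LL)-A(\sigma)$ and $Z(r):=E(\sigma+ir/\LL)-E(\sigma)$. The coefficients of $A$ are positive, so $\Re H\le0$. By Taylor expansion and \eqref{saddle},
$$H(r)=-i\theta r+O(r^2/u).$$

To estimate $Z$ we use $|p^{-ijr/\LL}-p^{-ijr'/\LL}|\le2(j|r-r'|(\log p)/\LL)^\gamma$. For $2\le j\le J$ we split $\chi(p)^j$ into $m_j(b_p)$, which has modulus at most $p^{-\sigma}$, and $\chi(p)^j-m_j(b_p)$. We apply Lemma \ref{lemres} (ii) to the centred terms with $1\le j\le J$, and bound the terms with $j>J$ trivially. This gives
\begin{align*}
\|Z(r)-Z(r')\|_\nu&\ll\frac{|r-r'|^\gamma}{\LL^\gamma}\bigg(\Big(\sum_{p\le y}\frac{(\log p)^{2\gamma}}{p^{2\sigma}}\Big)^{1/2}+\sum_{p\le y}\frac{\log p}{p^{3\sigma}}+1\bigg)\\
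&\ll|r-r'|^\gamma\big(u^{1/2-\gamma}+\LL^{-\sigma_0/2}\big),
\end{align*}
by \eqref{sum1} and \eqref{sum3}. By Lemma \ref{lemchain}, with $\nu$-probability at least $9/10$ all the hypotheses of Lemma \ref{lempeak} hold, with $w(r)=ir$. For such $\chi$, \eqref{mellin} with $c=0$ yields
\begin{equation}\label{pointwise}
|D(\sigma;f\one_y\chi)|\ge\tfrac12|F(\sigma)| .
\end{equation}

\subsection{Removing the weight}
We have
$$A(\sigma)+E(\sigma)-P=\sum_{p\in\PP}(p^{-\sigma}-a_p)m_1(a_p)+\Big(\sum_{p\in\PP}(p^{-\sigma}-a_p)f(p)(\chi(p)-m_1(b_p))+E_2(\sigma)\Big).$$
The first sum is non-negative. Also $(p^{-\sigma}-a_p)^2\le p^{-2\sigma}-p^{-1}$. Treating $E_2$ as before and using \eqref{sum2}, we see that the bracket has norm $O(u)$ in $L^2(\nu)$. Hence $|F(\sigma)|\ge e^{-O(u)}|e^P|$ with $\nu$-probability at least $9/10$.

Combining this with \eqref{pointwise} and Lemma \ref{lemres} (iii), we have $|D(\sigma;f\one_y\chi)|\ge e^{-O(u)}|R(\chi)|$ on a set of $\nu$-measure at least $7/10$. By Lemma \ref{lemres} (i),
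$$\E|D(\sigma;f\one_y\chi)|^2\ge e^{-O(u)}\E|R|^2\ge e^{-O(u)}\prod_{p\in\PP}\Big(1+\frac1p\Big)\ge e^{-O(u)}\frac{\varphi(q)}q\log y .$$
Since $\LL=u\log y$, this is \eqref{smoothmain}.\qed

\section{Dirichlet $L$-functions weighted by the resonator}\label{secL}
We now fix the setting for Proposition \ref{propdivisor}. Implied constants may depend on $\delta$ and $B$, but not on $U$ unless this is indicated. The constant $U$ is large in terms of $\delta$ and $B$, and $N$ is large in terms of $U$.

Let $q_1:=q/2$ if $q\equiv2\bmod4$, and $q_1:=q$ otherwise. We work with the family (F2) of modulus $q_1$. Put
$$\eta:=\frac\delta{200C_0B^2},\quad z:=N^\eta,\quad\PP:=\{p\le z:p\nmid q_1\},\quad\mathcal B:=\PP\cap(N^{1/(2U)},N^{1/U}].$$
At most $2U$ primes in the last interval divide $q_1$, so $\sum_{p\in\mathcal B}1/p\asymp1$. For $|\beta|\le B$, $t\in[0,1]$ and $p\in\PP$, define
$$b_p:=\frac{\beta_p}{p^{1/2+it}},\qquad\beta_p:=\begin{cases}0&\text{if }p\le B^2,\\ U^{1/3}&\text{if }p\in\mathcal B,\\ \beta&\text{otherwise.}\end{cases}$$
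Then $|b_p|\le1$ and $\sum|b_p|^2\log p\le B^2\log z+U^{-1/3}\LL+O_U(1)\le3B^2\log z$. So Lemma \ref{lemres} applies, with $Y_0z^2\le q_1^{1/10}$. Let $R$ and $\nu=\nu_t$ be the polynomial and the measure that it provides. All our estimates are uniform in $\beta$ and $t$.

\begin{lem}\label{lemmoll}
Let $\psi$ be a fixed smooth function supported in $[-1,1]$, and let
$$M_\psi(s,\chi):=\sum_n\frac{\mu(n)\chi(n)}{n^s}\psi\Big(\frac{\log n}{\log z}\Big).$$
For $s=1/2+i\tau$ we have $\|L(s,\chi)M_\psi(s,\chi)\|_\nu\ll_\psi e^{O(U^{1/3})}|s|^{201}$.
\end{lem}
\begin{proof}
If $|\tau|>q_1^{1/100}$, the trivial bounds $L(s,\chi)\ll q_1|s|$ and $M_\psi\ll z$ suffice. So suppose $|\tau|\le q_1^{1/100}$.

Let $\mathfrak a\in\{0,1\}$ be the parity of $\chi$. The approximate functional equation \cite[Theorem 5.3]{IK} states that $L(s,\chi)=\Sigma(X)+\epsilon\,\overline{\Sigma(1/X)}$ for every $X>0$. Here $\epsilon$ is unimodular and independent of $X$, and
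\begin{gather*}
\Sigma(X):=\sum_n\frac{\chi(n)}{n^s}\,\frac1{2\pi i}\int_{(3)}\Big(\frac{X\sqrt{q_1}}n\Big)^w\Gamma_{\mathfrak a}(w)\frac{dw}w,\\
\Gamma_{\mathfrak a}(w):=e^{w^2}\pi^{-w/2}\frac{\Gamma((s+w+\mathfrak a)/2)}{\Gamma((s+\mathfrak a)/2)} .
\end{gather*}
Take $X=q_1^a$ and average against a smooth even probability density $\psi_1(a)$ supported in $[-1/10,1/10]$. We obtain $|L(s,\chi)|\le2|\sum_n\chi(n)n^{-s}\varrho(n)|$, where for any $c>0$
$$\varrho(n):=\frac1{2\pi i}\int_{(c)}\mathcal K(w)n^{-w}\frac{dw}w,\qquad\mathcal K(w):=q_1^{w/2}\Gamma_{\mathfrak a}(w)\int\psi_1(a)q_1^{aw}\,da .$$
By positivity, we may treat each value of $\mathfrak a$ separately while letting $\chi$ run over the whole family.

Stirling's formula gives $\varrho(n)\ll_A(q_1^{0.61}/n)^A$ for every $A>0$. Hence the terms with $n>q_1^{2/3}$, even after multiplication by $M_\psi$, contribute $O(1)$. What remains, multiplied by $RM_\psi$, has length at most $q_1^{4/5}$. By \eqref{family} we may replace $\chi$ with $\X$. We then restore the $q_1$-smooth terms $n>q_1^{2/3}$, again at a cost of $O(1)$.

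Let $\zeta_\X$ be as in Lemma \ref{lemres} (iv) with $x=q_1$. Taking $c=1/\log q_1$ in the first formula and using Fourier inversion in the second, we have
\begin{align*}
\sum_n\frac{\one_{q_1}(n)\X(n)\varrho(n)}{n^s}&=\int\zeta_\X\Big(s+\frac{1+ir}{\log q_1}\Big)\mathcal K_1(r)\,dr,\\
M_\psi(s,\X)&=\int\zeta_\X\Big(s+\frac{ir'}{\log z}\Big)^{-1}\mathcal K_2(r')\,dr',
\end{align*}
where $\mathcal K_1(r),\mathcal K_2(r)\ll_A(1+|r|)^{-A}$ by the smoothness of $\psi_1$ and $\psi$. For these two points, the sum in Lemma \ref{lemres} (iv) is
$$\ll U^{1/3}\sum_{p\in\mathcal B}\frac1p+\sum_{p\le q_1}\frac1p\min\Big\{1,(1+|r|+|r'|)\frac{\log p}{\log z}\Big\}\ll U^{1/3}+\log(2+|r|+|r'|).$$
The lemma follows from Minkowski's inequality for the double integral.
\end{proof}

Let $\Omega:=\{w\in\mathbb C:\Re w\ge\max(U,|\Im w|^{1/2})\}$. Logarithms below are normalized to vanish as $\Re s\to+\infty$.

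\begin{lem}\label{lemlog}
With $\nu$-probability at least $9/10$, the following holds for all $s=1/2+it+w/\LL$ with $w\in\Omega$: we have $L(s,\chi)\ne0$ and
$$\Big|\log L(s,\chi)-\sum_{p^j\le z}\frac{\chi(p)^j}{jp^{js}}\Big|\le14e^{-\eta U/6}.$$
\end{lem}
\begin{proof}
Fix $\psi$ as in Lemma \ref{lemmoll}, with $\psi=1$ on $[0,1/2]$. Write $L=L(s,\chi)$, $M=M_\psi(s,\chi)$ and $\Theta:=\sum_{n\le z}\Lambda(n)\chi(n)n^{-s}$. Consider the entire functions
$$\Phi_1:=LM-1,\qquad\Phi_2:=\frac{L\,(M'-M\Theta)}{\log z}.$$
On the critical line, Lemma \ref{lemres} (ii) and a trivial bound for the prime powers give $\|\Theta\|_\nu\ll U^{1/3}\log z$. Also, $-M'/\log z$ is the mollifier attached to the function $a\psi(a)$. So Lemma \ref{lemmoll} and the Cauchy--Schwarz inequality give $\int|\Phi_j|\,d\nu\ll e^{O(U^{1/3})}|s|^{201}$ on that line, for $j=1,2$.

For $\sigma=\Re s\ge2$, comparing $M$, $M'$ and $\Theta$ with $1/L$, $(1/L)'$ and $-L'/L$ gives $\Phi_j\ll z^{(1-\sigma)/2}\le z^{-(\sigma-1/2)/3}$. Hence the subharmonic function $\int|\Phi_j(s)z^{(s-1/2)/3}s^{-202}|\,d\nu$ tends to zero at infinity in the half-plane $\sigma\ge1/2$. By the maximum principle,
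$$\int|\Phi_j(s)|\,d\nu\ll e^{O(U^{1/3})}|s|^{202}e^{-\eta\Re w/3}\qquad(s=1/2+it+w/\LL,\ \Re w\ge0).$$
We now bound each value $|\Phi_j|$ by its mean over a disc of radius $1$ in the variable $w$. Since $|\Im w|\le(\Re w)^2$ on $\Omega$, this yields
$$\int\sup_{w\in\Omega}e^{\eta\Re w/6}|\Phi_j(s)|\,d\nu\ll e^{O(U^{1/3})}\int_{U-1}^\infty x^{O(1)}e^{-\eta x/6}\,dx .$$
The right-hand side tends to zero as $U\to\infty$. So, with probability at least $9/10$, we have $|\Phi_1|,|\Phi_2|\le e^{-\eta\Re w/6}\le1/2$ throughout $\Omega$.

For such $\chi$, neither $L$ nor $M$ vanishes on $\Omega$, and
$$|\log L+\log M|\le2e^{-\eta\Re w/6},\qquad\Big|\frac{M'}M-\Theta\Big|=\frac{|\Phi_2|\log z}{|1+\Phi_1|}\le2(\log z)e^{-\eta\Re w/6}.$$
Integrating the second inequality along the horizontal half-line from $s$ to $+\infty$ gives $|\log M+\sum_{p^j\le z}\chi(p)^j/(jp^{js})|\le12e^{-\eta\Re w/6}$. The lemma follows.
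\end{proof}

\section{Proof of Proposition \ref{propdivisor}}
We keep the notation of Section \ref{secL}, and write $\chi'$ for the character modulo $q$ induced by $\chi$. For $\Re s$ large we have
\begin{equation}\label{factor}
\sum_n\frac{f_\alpha(n)\chi'(n)}{n^s}=L(s,\chi)^\alpha e^{c_\alpha T(s)}G_\alpha(s),\qquad T(s):=\sum_p\frac{\chi(p)^2}{p^{2s}},
\end{equation}
where $c_\alpha=0$ for $d_\alpha(n)$, and $c_\alpha=\alpha(1-\alpha)/2$ for $\alpha^{\omega(n)}$. With $X=\chi(p)p^{-s}$, the Euler factor of $G_\alpha$ at $p\mid q$ is $(1-X)^\alpha e^{-c_\alpha X^2}$. At $p\nmid q$ it is $1$ in the first case and $(1+(\alpha-1)X)(1-X)^{\alpha-1}e^{-c_\alpha X^2}$ in the second. For odd $p$ all these factors are $1+O_\alpha(|X|^3)$.

It follows that $G_\alpha(s)$ and its derivative in $s$ are bounded on $\Re s\ge1/2$, uniformly for bounded $\alpha$. If $k$ is a positive integer, then $k-1\ne\sqrt p$ for every $p$, and so
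\begin{equation}\label{Glower}
|G_k(1/2+it)|\gg_k1 .
\end{equation}

\subsection{One large value of $\alpha$}
Put
$$s_1:=\frac12+\frac U\LL+it,\qquad w(r):=\max\{0,|r|^{1/2}-U\}+ir,\qquad s(r):=s_1+\frac{w(r)}\LL,$$
so that $U+w(r)$ runs over the boundary of $\Omega$. Write
$$\sum_{p^j\le z}\frac{\chi(p)^j}{jp^{js}}=A(s)+E(s),\qquad A(s):=\sum_{p\in\mathcal B}\frac{m_1(b_p)}{p^s},\qquad T_0(s):=\sum_{p\le z}\frac{\chi(p)^2}{p^{2s}} .$$
For $p\in\mathcal B$ the number $m_1(b_p)p^{-s_1}=\kappa(|b_p|)U^{1/3}p^{-1-U/\LL}$ is positive and independent of $t$. Hence
$$h:=-A'(s_1)/\LL\asymp U^{-2/3},\qquad k:=\lfloor\theta/h\rfloor\asymp U^{2/3}.$$
In particular $k\ge B$. The function $H(r):=k(A(s(r))-A(s_1))$ satisfies
\begin{equation}\label{Hprop}
\Re H(r)\le0\quad(r\in\mathbb R),\qquad H(r)=-i\theta r+O\big(|r|U^{-2/3}+r^2/U\big)\quad(|r|\le U).
\end{equation}

We have $|p^{-js(r)}-p^{-js(r')}|\ll p^{-j/2-U/\LL}(j|r-r'|(\log p)/\LL)^\gamma$. We split $\chi(p)^j$ as before for $j=1,2$, apply Lemma \ref{lemres} (ii), and use $|m_1(b_p)|\le Bp^{-1/2}$ for $p\notin\mathcal B$. The terms with $j\ge3$ are bounded trivially. This gives
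$$\frac{\|E(s(r))-E(s(r'))\|_\nu}{(|r-r'|/\LL)^\gamma}\ll\Big(\sum_p\frac{(\log p)^{2\gamma}}{p^{1+2U/\LL}}\Big)^{1/2}+\sum_p\frac{(\log p)^\gamma}{p^{1+U/\LL}}+O_U(1)\ll\Big(\frac\LL U\Big)^\gamma,$$
and similarly $\|T_0(s(r))-T_0(s(r'))\|_\nu\ll_U(|r-r'|/\LL)^\gamma$. Moreover,
$$|T(s(r))-T_0(s(r))|\le\sum_{p>z}p^{-1-2U/\LL}\ll e^{-\eta U}.$$
Now $kU^{-\gamma}$ and $k^2e^{-\eta U/6}$ both tend to zero as $U\to\infty$. By Lemmas \ref{lemchain} and \ref{lemlog}, with $\nu$-probability at least $8/10$ the conclusion of Lemma \ref{lemlog} holds and, for all real $r$,
\begin{equation}\label{noise}
\big|k\log L(s(r),\chi)-k\log L(s_1,\chi)-H(r)\big|+k^2|T(s(r))-T(s_1)|\le\eps_0(1+|r|)^{\gamma_1}.
\end{equation}
We fix $U$ large enough for this, and for $w(r)$ and $H(r)$ to satisfy the hypotheses of Lemma \ref{lempeak}, as \eqref{Hprop} allows. From now on implied constants may depend on $U$.

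Since $\sum_{p\in\PP}|\beta p^{-U/\LL}-\beta_p|/p\ll1$, Lemma \ref{lemres} (ii) also gives
$$\|\beta(A(s_1)+E(s_1))-P\|_\nu\ll1,\qquad\|A(s_1)+E(s_1)\|_\nu\ll\log\LL,\qquad\|T_0(s_1)\|_\nu\ll1 .$$
Thus there is a set $\mathcal G_t$ of characters, with $\nu_t(\mathcal G_t)\ge1/2$, on which the conclusion of Lemma \ref{lemlog} and \eqref{noise} hold, together with
\begin{equation}\label{good}
|R|\le2|e^P|,\quad\beta\log L(s_1,\chi)-P\ll1,\quad\log L(s_1,\chi)\ll\log\LL,\quad T(s_1)\ll1 .
\end{equation}
These conditions are Borel in $t$, and $\nu_t$ depends continuously on $t$.

For $\chi\in\mathcal G_t$ define the entire function of $\alpha$
$$J_\alpha:=D(s_1;f_\alpha\chi')\,L(s_1,\chi)^{-\alpha}e^{-c_\alpha T(s_1)} .$$
In \eqref{mellin} we may move the contour to $w(r)$. Indeed, the right-hand side of \eqref{factor} is holomorphic on and to the right of the curve $s(r)$, it is holomorphic and bounded on $\Re s\ge2$, and \eqref{decay} controls the horizontal segments. We obtain
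$$J_\alpha=\frac1{2\pi i}\int\frac{L(s(r),\chi)^\alpha}{L(s_1,\chi)^\alpha}\,e^{c_\alpha(T(s(r))-T(s_1))}G_\alpha(s(r))\widetilde W(w(r))\,dw(r).$$
Since $H(r)\ll1$, \eqref{noise} and \eqref{decay} show that $J_\alpha\ll1$ for $|\alpha|\le4k$. When $\alpha=k$ we insert $G_k(s(r))=G_k(1/2+it)+O((1+|r|)/\LL)$. As $|c_k|\le k^2$, Lemma \ref{lempeak} and \eqref{Glower} give
$$|J_k|\ge\tfrac12|G_k(1/2+it)|-O(1/\LL)\gg1 .$$

\subsection{The other values of $\alpha$}
Consider the entire function
$$g(\alpha):=\int_0^1\int_{\mathcal G_t}J_\alpha\overline{J_k}\,d\nu_t\,dt .$$
We have $g(k)\gg1$, and $g(\alpha)\ll1$ for $|\alpha|\le4k$. Lemma \ref{lementire} provides a monic polynomial $\Pi_\beta$, with bounded degree and zeros, such that $|g(\alpha)|\gg|\Pi_\beta(\alpha)|$ for $|\alpha|\le B$.

For such $\alpha$ and $\chi\in\mathcal G_t$, \eqref{good} gives $|J_\alpha R|\ll|D(s_1;f_\alpha\chi')|\LL^{O(|\alpha-\beta|)}$. By Lemma \ref{lemres} (i),
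\begin{equation}\label{Rsize}
\E|R|^2\gg\LL^{|\beta|^2}\prod_{p\mid q}\Big(1+\frac{B^2}p\Big)^{-1}\gg\LL^{|\beta|^2}(\log\LL)^{-B^2}.
\end{equation}
The family has $\gg\varphi(q)(\log\LL)^{-2}$ elements, and they induce distinct non-principal characters modulo $q$. By the Cauchy--Schwarz inequality,
$$|\Pi_\beta(\alpha)|^2\ll\int_0^1\frac{\E\,\one_{\mathcal G_t}|J_\alpha R|^2}{\E|R|^2}\,dt\ll\LL^{-|\beta|^2+O(|\alpha-\beta|)}(\log\LL)^{B^2+2}\,I(f_\alpha).$$
This proves a).

\subsection{The Taylor coefficients at $\alpha=0$}
Take $f_\alpha(n)=\alpha^{\omega(n)}$ and $\beta=0$, and write $g(\alpha)=\sum_mg_m\alpha^m$. A monic polynomial has modulus at least $1$ somewhere on the unit circle, so $\sum_m|g_m|\gg1$. By Cauchy's estimate, $g_m\ll4^{-m}$. Hence $|g_m|\gg1$ for some $m\ll1$.

We have $D(s_1;f_\alpha\chi')=\sum_{j\ge1}\alpha^jD(s_1;\one_{\omega=j}\chi')$. By \eqref{good}, on $\mathcal G_t$ the coefficient of $\alpha^m$ in $J_\alpha$ is therefore
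$$\ll(\log\LL)^m\sum_{1\le j\le m}|D(s_1;\one_{\omega=j}\chi')| .$$
Also $R\ll1$ on $\mathcal G_t$, because $\beta=0$. The Cauchy--Schwarz inequality and \eqref{Rsize} now give $1\ll(\log\LL)^{O(1)}\sum_{1\le j\le m}I(\one_{\omega=j})$. This proves b).\qed

\section{Deduction of Theorems \ref{thmsmooth} and \ref{thmuniversal}}
For Theorem \ref{thmsmooth}, apply Proposition \ref{propsmooth} to the family (F1) and to $f(n)=\one_{(n,q)=1}n^{-it}$, and integrate over $0\le t\le1$. Note that $\sigma$ does not depend on $f$. By Lemma \ref{lemplancherel} and \eqref{orth},
$$\int_{N^{1-\delta}}^N\frac{v(x,q;\one_y)}{x^{2\sigma}}\frac{dx}x\gg e^{-Cu}\frac{\varphi(q)}q\LL .$$
The theorem follows from \eqref{psibound}, after enlarging $C$.

For Theorem \ref{thmuniversal}, take $\delta=\eps/4$. If $y<\LL^{1+\delta}$, then $\Psi(N,y)\le N^{\delta/(1+\delta)+o(1)}$ by \cite[Corollary 7.9]{MV}, and both claims hold with $x=1$. Otherwise we apply Proposition \ref{propsmooth} to the family (F3) with $T=N^\delta$. Since $e^{-Cu}\varphi(q)/q=N^{-o(1)}$, Lemma \ref{lemplancherel} gives
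\begin{equation}\label{each}
\av{\frac{|S(x;f\one_y)|^2}{x^{2\sigma}}}\ge N^{-\delta-o(1)},
\end{equation}
uniformly in $f\in\mathcal C(q)$. For $x\ge N^{1-\delta}$, \eqref{psibound} at $N$ gives $x^{2\sigma}\ge N^{2\sigma-\delta}\ge\Psi(N,y)N^{-\delta-o(1)}$. This proves the first claim. For the second, average \eqref{each} over the non-principal characters $f$ modulo $q$ and use \eqref{orth}.\qed

\section{Deduction of Theorem \ref{thmdivisor}, Corollary \ref{cordim} and Theorem \ref{thmalmost}}
By Lemma \ref{lemplancherel} and \eqref{orth}, every arithmetic function $f$ satisfies
\begin{equation}\label{Itov}
\av{\frac{v(x,q;f)}x}\gg\frac{I(f)}\LL .
\end{equation}

\subsection{Divisor functions}
Choose a finite set of points $\beta$ in the disc of radius $B$, depending only on $\delta$ and $B$, such that every $|\alpha|\le B$ satisfies $|\beta|^2-C|\alpha-\beta|\ge|\alpha|^2-\delta/2$ for one of them. Let $\Pi$ be the product of the polynomials $\Pi_\beta$ of Proposition \ref{propdivisor} a), multiplied by a power of $\alpha$ so that its degree is a fixed number $K$. Then $|\Pi(\alpha)|\ll|\Pi_\beta(\alpha)|$ for each $\beta$ and all $|\alpha|\le B$. Theorem \ref{thmdivisor} follows from \eqref{Itov}.

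For Corollary \ref{cordim}, fix an integer $m\ge3$ and take $\delta=1/m$ and $B=m$. Given $2N^\delta\le Q\le N$, let $\Pi_{N,Q}$ be the mean of the polynomials of Theorem \ref{thmdivisor} over $Q/2<q\le Q$. It is again monic of degree $K$. By the Cauchy--Schwarz inequality, for $|\alpha|\le m$,
$$\frac1N\int_1^NV(x,Q;f_\alpha)\,dx\gg N^{1-2\delta}\av{\frac{V(x,Q;f_\alpha)}x}\gg QN^{1-3\delta}|\Pi_{N,Q}(\alpha)|^2 .$$
For $N=2^a$ and $Q=2^b$, surround each zero of $\Pi_{N,Q}$ by a disc of radius $e^{-\sqrt a}$. There are at most $Ka$ discs for each $a$, and $\sum_aae^{-s\sqrt a}$ converges for every $s>0$. So the set $\mathcal E_m$ of points lying in infinitely many of these discs has Hausdorff dimension zero, and so does $\mathcal E:=\bigcup_m\mathcal E_m$.

If $\alpha\notin\mathcal E$, then $|\Pi_{N,Q}(\alpha)|\ge e^{-K\sqrt a}=N^{-o(1)}$ for all large $a$. The corollary follows on taking $m>\max\{|\alpha|,4/\eps\}$ and rounding $N$ and $Q$ down to powers of $2$.\qed

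\subsection{Almost primes}
Theorem \ref{thmalmost} a) follows from \eqref{Itov} and Proposition \ref{propdivisor} b).

For b), let $C'$ be the constant in a) corresponding to $\delta/2$, and let $k\ge C'$. Write $h_i$ for the product of the first $i$ primes. Suppose that $h_k\mid q$ and $1\le j\le k$, and put $h=h_{k-j}$. The integers $n$ with $(n,hq)=h$ are those of the form $hn'$ with $(n',q)=1$, and for these $\omega(n)=k-j+\omega(n')$. Hence
\begin{equation}\label{lift}
v_h(hx,hq;\one_{\omega=k})=v(x,q;\one_{\omega=j}).
\end{equation}
Apply a), with $N/h_k$ and $\delta/2$ in place of $N$ and $\delta$, to each of the $\gg_kQ$ multiples $q$ of $h_k$ in $(Q/(2h_k),Q/h_k]$. This supplies a value $j\le C'$ for each such $q$. The resulting pairs $(h,hq)$ are distinct and have $hq\le Q$. Moreover, $hx\in[N^{1-\delta},N]$ for every $x$ in the range of the average. Summing \eqref{lift} over $q$, we find
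$$\av{\frac{V(x,Q;\one_{\omega=k})}x}\gg_k\frac Q{(\log N)(\log\log N)^{C'}},$$
which gives b) for any $C\ge C'+1$.\qed

\begin{thebibliography}{99}
\bibitem{GR} O. Gorodetsky, B. Rodgers, \emph{The variance of the number of sums of two squares in $\mathbb F_q[T]$ in short intervals}, arXiv:1810.06002.
\bibitem{H1} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.
\bibitem{H2} A. J. Harper, \emph{Simple Barban--Davenport--Halberstam type asymptotics for general sequences}, arXiv:2412.19644.
\bibitem{HS} A. J. Harper, K. Soundararajan, \emph{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. \textbf{68} (2017), 97--123.
\bibitem{HT} A. Hildebrand, G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. \textbf{296} (1986), 265--290.
\bibitem{Ho} B. Hough, \emph{The resonance method for large character sums}, Mathematika \textbf{59} (2013), 87--118.
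\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.
\bibitem{KRRR} J. P. Keating, B. Rodgers, E. Roditty-Gershon, Z. Rudnick, \emph{Sums of divisor functions in $\mathbb F_q[t]$ and matrix integrals}, Math. Z. \textbf{288} (2018), 167--198.
\bibitem{M1} D. Mastrostefano, \emph{A lower bound for the variance of generalized divisor functions in arithmetic progressions}, arXiv:2004.05602.
\bibitem{M2} D. Mastrostefano, \emph{A lower bound for the variance in arithmetic progressions of some multiplicative functions close to $1$}, arXiv:2102.10589.
\bibitem{MV} H. L. Montgomery, R. C. Vaughan, \emph{Multiplicative number theory I: Classical theory}, Cambridge University Press, 2007.
\bibitem{Ng} D. T. Nguyen, \emph{Variance of the $k$-fold divisor function in arithmetic progressions for individual modulus}, arXiv:2205.02354.
\bibitem{RaS} M. Radziwi\l\l, K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.
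\bibitem{RoS} B. Rodgers, K. Soundararajan, \emph{The variance of divisor sums in arithmetic progressions}, Forum Math. \textbf{30} (2018), 269--293.
\bibitem{Se} A. Selberg, \emph{Contributions to the theory of Dirichlet's $L$-functions}, Skr. Norske Vid. Akad. Oslo I (1946), no. 3.
\bibitem{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.
\end{thebibliography}
\end{document}
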